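\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{\bf On the regularity of the KP line-solitons\\ and sharp bounds for their interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Wronskian and Grammian $\tau$-functions of the Kadomtsev--Petviashvili (KP)
line-solitons are studied for complex phases, and a zero-free region is found which does not depend
on the number of solitons. It follows that, for fixed $y$ and $t$, every regular solution $u$ is a
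positive linear superposition of translates of one $\sech^2$ profile. The main result is that for
every $n\ge0$ the derivative $\partial_x^n u$ stays within the range of the $n$-th derivative of
that profile. These bounds are sharp, and the cases of equality are discussed.
\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili equation \cite{KP} with negative dispersion,
\begin{equation}\label{kp}
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0,
\end{equation}
is a basic model for obliquely interacting long waves in shallow water. Its one-soliton solution
with real parameters $k_i<k_j$, called the $[i,j]$-soliton, is a straight ridge. For fixed $y$ and
$t$ it is a translate of the profile
\begin{equation}\label{U}
U_\Lambda(x)=\tfrac12\Lambda^2\sech^2\big(\tfrac12\Lambda x\big)
\end{equation}
with $\Lambda=k_j-k_i$, so its amplitude is $\alpha=\frac12\Lambda^2$. The general
\emph{line-soliton} is built from parameters $k_1<\dots<k_M$ and an $N\times M$ matrix $A$.
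It consists of several such ridges, joined by an interaction pattern that usually changes with
time \cite{BC,CK}.

Chakravarty, Lewkow and Maruno \cite{CLM} proved that the Wronskian and Grammian constructions of
these solutions are equivalent. Regularity is therefore governed in both forms by the total
non-negativity of $A$; for the necessity of this condition see Kodama and Williams \cite{KW}. The
paper \cite{CLM} also analyzes the amplitude at the interaction point of the O-type and P-type
2-solitons. For the O-type with amplitudes $\alpha_1,\alpha_2$ it stays below
$(\sqrt{\alpha_1}+\sqrt{\alpha_2})^2$, which contains the fourfold amplification of Miles
\cite{Miles}. The other types are left open there. Biondini, Maruno, Oikawa and Tsuji \cite{BMOT}
examined the heights of all the 2-solitons. They also stated, without a general proof, that
$\frac12(k_M-k_1)^2$ bounds the height of every line-soliton.

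These works concern the height of the wave, and not its steepness, curvature or higher
derivatives. For the multi-solitons of the Korteweg--de~Vries (KdV) equation, estimates that are
uniform in the number of solitons go back to Lundina and Marchenko \cite{Lun,Mar,HMR}, and Doyon
\cite{Doy} has recently given further bounds on derivatives. The best constants for derivatives of
arbitrary order do not appear to have been published, even for KdV. In the complex domain, Karp
\cite{Karp} showed that the Wronskian of polynomials of degree at most $d$ with a totally
non-negative coefficient matrix has no zeros in $|\arg z|<\pi/d$. For integer $k_j$ and $z=e^x$,
this is regularity of the line-soliton in the strip $|\Im x|<\pi/(k_M-k_1)$.

The purpose of this article is to extend the interaction bounds of \cite{CLM} from two special
solutions to all line-solitons, and from the height to all $x$-derivatives. Let $\Lambda$ be the
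smaller of $k_M-k_1$ and $\frac12\int u\,dx$. We prove that
\begin{equation}\label{main0}
\inf_{\R}U_\Lambda^{(n)}\ \le\ \partial_x^n u(x,y,t)\ \le\ \sup_{\R}U_\Lambda^{(n)},
\qquad n=0,1,2,\dots,
\end{equation}
for all real $x,y,t$, whatever the size of $A$. The constants cannot be improved for any matrix
with positive maximal minors. The proof rests on a stronger form of the regularity criterion, which
extends Karp's theorem to phases whose imaginary parts are not monotone.

In Section 2 we obtain the zero-free region of the $\tau$-function and deduce the superposition
formula. Section 3 contains the proof of \eqref{main0}, a sharp bound on the transverse slope, and
the application to the 2-solitons. An elementary inequality for the derivatives of $\sech^2$ is
proved in the Appendix.

\section{The KP $\tau$-function}

\subsection{The Wronskian and Grammian forms}

Let $1\le N<M$, and let $A=(a_{nj})$ be a real $N\times M$ matrix of rank $N$. Put
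\[
\theta_j=k_jx+k_j^2y+k_j^3t+\theta_{0j},\qquad f_n=\sum_{j=1}^M a_{nj}e^{\theta_j},
\]
with real constants $\theta_{0j}$. With $E=\diag(e^{\theta_j})$ and the $M\times N$ matrix
$K=(k_j^{\,n-1})$, the Wronskian $\tau$-function is
\begin{equation}\label{tau}
\tau=\Wr(f_1,\dots,f_N)=\det(AEK)=\sum_{|I|=N}A(I)\,K(I)\,e^{\theta(I)} .
\end{equation}
Here $A(I)$ and $K(I)>0$ are the maximal minors indexed by $I\subset\{1,\dots,M\}$, and
$\theta(I)=\sum_{j\in I}\theta_j$. We write $k(I)=\sum_{j\in I}k_j$ in the same way. The function
$F=\ln\tau$ satisfies the bilinear form of the KP equation \cite{FN,Hir},
\begin{equation}\label{bil}
F_{xxxx}+6F_{xx}^2-4F_{xt}+3F_{yy}=0,
\end{equation}
and $u=2F_{xx}$ solves \eqref{kp}. The matrix $A$ is \emph{totally non-negative} if all
$A(I)\ge0$. By a \emph{line-soliton} we mean the solution obtained from such a matrix with at least
two nonzero maximal minors.

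To pass to the Grammian form, write the reduced row echelon form of $A$ as $(\mathbf 1,A_0)\Pi$,
where $\Pi$ is a permutation matrix. Let $q_n$ and $p_m$ be the parameters of the pivot and
non-pivot columns, and let $\phi(q_n),\phi(p_m)$ be their phases. By \cite[Section 2.3]{CLM},
$\tau$ is a nonzero constant times $e^{\sum_n\phi(q_n)}\,\widehat\tau$, where
\begin{equation}\label{gram}
\widehat\tau=\det(\mathbf 1+CG),\qquad G_{mn}=\frac{e^{\phi(p_m)-\phi(q_n)}}{p_m-q_n},\qquad
C=D_1^{-1}A_0D_2,
\end{equation}
with $D_1=\diag\big(\prod_{j\ne i}(q_i-q_j)\big)$ and $D_2=\diag\big(\prod_j(p_i-q_j)\big)$.
This identity is algebraic, so it holds for complex phases too. All the results below therefore
apply to both forms.

Three numbers will be attached to a line-soliton:
\begin{equation}\label{Lambda}
L=k_M-k_1,\qquad \mu=\max_{A(I)\neq0}k(I)-\min_{A(I)\ne0}k(I),\qquad \Lambda=\min(L,\mu).
\end{equation}
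From \eqref{tau}, $\mu=\frac12\int_\R u\,dx$ for all $y$ and $t$. Crossing an $[i,j]$-soliton
changes the dominant value of $k(I)$ by $k_j-k_i$. Hence $\mu$ is also the sum of $\sqrt{2\alpha}$
over the amplitudes $\alpha$ of the asymptotic solitons for $y\to\infty$ (see \cite{BC}).

\subsection{Regularity for complex phases}

We now regard \eqref{tau} as a function of $\theta\in\C^M$, and put $\eta_j=\Im\theta_j$. The
\emph{rise} and the \emph{fall} of $\eta$ are
\[
V_\pm(\eta)=\sum_{j=1}^{M-1}\max\big(\pm(\eta_{j+1}-\eta_j),0\big).
\]
The variation of $\eta$ around the closed cycle $1,2,\dots,M,1$ equals $2\max(V_+,V_-)$.

\begin{theorem}\label{T1}
If $A$ is totally non-negative, then $\tau$ and $\widehat\tau$ have no zeros in the tube
\[
\mathcal T=\{\theta\in\C^M:\ V_+(\eta)<\pi,\ V_-(\eta)<\pi\}.
\]
Conversely, if $\tau$ has no zeros in $\mathcal T$, then the nonzero maximal minors of $A$ have one
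sign.
\end{theorem}

The example $\tau=e^{\theta_1}+e^{\theta_2}$ shows that $\pi$ cannot be increased. As in
\cite{Karp}, the proof uses the sign variation theorem of Gantmacher and Krein \cite{GK}. We combine
it with a parity argument and with an average over directions of the kind used by Milnor
\cite{Mil}.

\begin{proof}
Assume first that all $A(I)>0$. Then every real $w\ne0$ with $Aw=0$ has at least $N$ sign changes,
zeros being discarded. Indeed, any $N$ columns $A_j$ are independent, so $w$ has more than $N$
nonzero entries. If $w$ had fewer than $N$ sign changes, its support could be cut into $N$
consecutive nonempty groups of constant sign. The $N$ sums $\sum|w_j|A_j$ over these groups would
be linearly dependent, although their determinant is positive by multilinearity.

Suppose that $\tau(\theta)=0$. By \eqref{tau} there is a complex polynomial $p\ne0$ of degree at
most $N-1$ such that $z_j=e^{\theta_j}p(k_j)$ satisfies $Az=0$. Since $M>N$, we have $z\neq0$. List
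the nonzero entries of $z$ in order, and append one more term:
\begin{equation}\label{closed}
z_{j_1},\ z_{j_2},\ \dots,\ z_{j_r},\ (-1)^{N-1}z_{j_1}.
\end{equation}
Let $\Sigma$ be the sum of the angles, each taken in $[0,\pi]$, between consecutive terms of
\eqref{closed}. We estimate $\Sigma$ in two ways.

Multiply \eqref{closed} by $e^{i\varphi}$ and take real parts. For all but finitely many
$\varphi\in[0,\pi)$ no term vanishes. Since $\Re(e^{i\varphi}z)$ lies in the kernel of $A$, there
are at least $N$ sign changes. Because of the last term, their number has the parity of $N-1$, so
it is at least $N+1$. Two consecutive terms give a sign change for a set of $\varphi$ whose length
is the angle between them. Integration over $\varphi$ yields $\Sigma\ge(N+1)\pi$.

Next write $p$ as a constant times $N-1$ factors, each equal to $k-\gamma$ or to $1$. Then
\eqref{closed} is, up to a constant, the termwise product of $N$ sequences. One is
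$(e^{\theta_{j_l}})$, closed by its first term, and its angle sum is at most $2\max(V_+,V_-)$. The
others are the values of the factors, each closed by minus its first term. Each of these has angle
sum exactly $\pi$: for non-real $\gamma$ the argument of $k-\gamma$ is monotone and varies by less
than $\pi$, and in the other cases there is exactly one change of sign. Angles are subadditive under
products, so
\[
\Sigma\le (N-1)\pi+2\max(V_+,V_-).
\]
Hence $\max(V_+,V_-)\ge\pi$, that is, $\theta\notin\mathcal T$.

For a general totally non-negative $A$, multiply on the right by the $M\times M$ matrix
$(\delta^{(i-j)^2})$, $0<\delta<1$, all of whose minors are positive \cite{GK}. The product has
positive maximal minors and tends to $A$ as $\delta\to0$. The tube $\mathcal T$ is open and convex,
and $\tau>0$ at its real points. By Hurwitz's theorem, $\tau$ has no zeros in $\mathcal T$.

For the converse, $\tau$ has constant sign on $\R^M$. Any nonzero term $I$ of \eqref{tau} can be
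made dominant by taking $\theta_j$ large for $j\in I$ and zero otherwise.
\end{proof}

Allowing $\eta$ both to rise and to fall gives more than the absence of zeros: it controls the sign
of the imaginary part of the logarithmic derivative. Below, $\partial_x$ acts on functions of
$\theta$ as $\sum_jk_j\,\partial/\partial\theta_j$.

\begin{lemma}\label{L2}
Let $A$ be totally non-negative. If $\eta_1\le\dots\le\eta_M<\eta_1+\pi$, then
$\Im(\tau_x/\tau)\ge0$. If $-\eta$ satisfies these inequalities, then $\Im(\tau_x/\tau)\le0$.
\end{lemma}

\begin{proof}
For $1\le l<M$, let $\Phi_l(q)$ be the polynomial obtained from $\tau$ by replacing $e^{\theta_j}$
with $qe^{\theta_j}$ for all $j>l$. Theorem \ref{T1} gives $\Phi_l(1)=\tau\ne0$, and summation by
parts gives
\[
\frac{\tau_x}{\tau}=Nk_1+\sum_{l=1}^{M-1}(k_{l+1}-k_l)\frac{\Phi_l'(1)}{\Phi_l(1)} .
\]
If $\arg q=-\beta$ with $0<\beta<\pi$, the modified phases have rise at most $\eta_M-\eta_1$ and
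fall at most $\beta$. So $\Phi_l(q)\ne0$, and every root $q_0$ of $\Phi_l$ has $\Im q_0\ge0$. The
quotient $\Phi_l'(1)/\Phi_l(1)$ is the sum of the numbers $1/(1-q_0)$, each of which has
non-negative imaginary part. The second statement follows by complex conjugation.
\end{proof}

\subsection{A linear superposition formula}

Statements about a section $x\mapsto u(x,y,t)$ can be normalized as follows. Absorb $y$ and $t$
into the constants $\theta_{0j}$. If $\mu<L$, the section of $\tau$ is a positive combination of
exponentials whose exponents span an interval of length $\mu$. It is then also a section of a
$\tau$-function with $N=1$ and $L=\mu$. An increasing affine change of the $k_j$ only rescales $x$
and multiplies $\tau$ by the exponential of an affine function of $x$. So in all cases
\begin{equation}\label{norm}
u(x,y,t)=\tfrac12\Lambda^2\,v\big(\tfrac12\Lambda x\big),
\end{equation}
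where $v(x)=F_{xx}(x,0,0)$ for a line-soliton with $k_1=-1$ and $k_M=1$. We call this the
\emph{normalized case}. In it, $U_\Lambda$ corresponds to $S(x):=\sech^2x$.

We use the following form of the Herglotz representation \cite{Don}. Suppose that $g$ is
holomorphic in $\C\setminus[-1,1]$, is real on the rest of the real axis, tends to $0$ at infinity,
and has $\Im g\ge0$ in the upper half-plane. Then
\begin{equation}\label{herg}
g(k)=-\int_{[-1,1]}\frac{d\sigma(\gamma)}{k-\gamma}
\end{equation}
for a finite measure $\sigma\ge0$.

\begin{theorem}\label{T3}
For every line-soliton and all real $y,t$ there is a measure $\rho\ge0$ on $\R$, of total mass
$\mu/\Lambda$, such that
\begin{equation}\label{sup}
u(x,y,t)=\int_\R U_\Lambda(x-\xi)\,d\rho(\xi),\qquad |\Im x|<\pi/\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
In the normalized case put $h(z)=\tau'(z)/\tau(z)$, where $z$ is the complexified variable $x$.
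Here $\eta_j=k_j\Im z$. By Theorem \ref{T1} and Lemma \ref{L2}, $h$ is holomorphic in
$|\Im z|<\pi/2$, and $\Im h\ge0$ in the upper half of this strip. On the real axis $h$ is real and
bounded.

The map $k=\coth z$ takes the strip conformally onto the complement of $[-1,1]$ in the Riemann
sphere. It sends $0$ to $\infty$ and the lower half-strip to the upper half-plane. So \eqref{herg}
applies to $h(0)-h(z)$, and
\[
h(z)-h(0)=\int_{[-1,1]}\frac{d\nu(\gamma)}{\coth z-\gamma},\qquad \nu\ge0 .
\]
Let $z\to\pm\infty$ along the real axis. Monotone convergence shows that $d\nu/(1-\gamma^2)$ is a
finite measure on $(-1,1)$ and that $\nu$ has no atoms at $\pm1$. Let $\rho$ be this measure,
written in the variable $\xi$ defined by $\gamma=\tanh\xi$. Since
\[
\frac{1-\gamma^2}{\coth z-\gamma}=\tanh(z-\xi)+\tanh\xi,
\]
differentiation gives $v(z)=h'(z)=\int S(z-\xi)\,d\rho(\xi)$. This is \eqref{sup} after
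rescaling. The total mass follows from $\int u\,dx=2\mu$ and $\int U_\Lambda\,dx=2\Lambda$.
\end{proof}

In particular $u>0$ at real points. Since $|\cosh(a+ib)|\ge\cosh a\,\cos b$ for $|b|<\pi/2$, we
also get
\begin{equation}\label{cplx}
|u(x+is,y,t)|\le u(x,y,t)\,\sec^2(\tfrac12\Lambda s),\qquad x\in\R,\quad |s|<\pi/\Lambda .
\end{equation}

\section{Interactions of line solitons}

We come to the main result.

\begin{theorem}\label{T4}
Let $u$ be a line-soliton, and let $\Lambda$ be given by \eqref{Lambda}.
\begin{enumerate}
\item[(a)] The bounds \eqref{main0} hold for every $n\ge0$ and all real $x,y,t$.
\item[(b)] Suppose that one of these bounds, other than the upper bound for $n=2$, is attained at
some point. Then $u$ is a one-soliton.
\item[(c)] Suppose that $A(\{1\}\cup J)\ne0$ and $A(J\cup\{M\})\neq0$ for some
$J\subset\{2,\dots,M-1\}$ with $|J|=N-1$, as is the case when all maximal minors are positive. Then
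$\Lambda=L$. For this fixed $A$ and these fixed $k_j$, the two sides of \eqref{main0} are the exact
infimum and supremum of $\partial_x^nu$ over all points and all phase constants.
\end{enumerate}
\end{theorem}

The first three cases read
\[
0<u\le\frac{\Lambda^2}{2},\qquad |u_x|\le\frac{\Lambda^3}{3\sqrt3},\qquad
-\frac{\Lambda^4}{4}\le u_{xx}\le\frac{\Lambda^4}{12}.
\]
If $\mu\le L$, then $\rho$ is a probability measure, and (a) follows at once from \eqref{sup}. In
general the mass $\mu/\Lambda$ can be arbitrarily large. We therefore need a constraint that
prevents $\rho$ from concentrating, and this will come from the KP equation itself.

\subsection{Differential inequalities}

\begin{proposition}\label{P5}
Every line-soliton satisfies
\begin{equation}\label{diff}
u_x^2\le u^2(\Lambda^2-2u),\qquad u_{xx}+3u^2\le\Lambda^2u,
\end{equation}
and
\begin{equation}\label{trans}
|u_y-(k_1+k_M)u_x|\le\tfrac14u\,(L^2-2u)\le \tfrac1{32}L^4 .
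\end{equation}
\end{proposition}

Both relations in \eqref{diff} are equalities for $U_\Lambda$. The left side of \eqref{trans}
measures the slope along the direction of the $[1,M]$-soliton. The value $L^4/32$ is attained at
the origin by the Y-shaped solution $\tau=e^{-x+y-t}+2+e^{x+y+t}$.

The proof uses two measures $\sigma^\pm$. They are KP analogs of Marchenko's measure for
reflectionless potentials, and \eqref{edge} below corresponds to his condition on that measure
\cite{Mar,HMR}. The measure $\sigma^+$ is carried by the Sato divisor, whose reality was proved by
Malanyuk \cite{Mal} (see also \cite{AG}).

\begin{proof}
We work in the normalized case, at a real point $(x,y,t)$, and write $v=F_{xx}$. For
$k\notin[-1,1]$, let $\tau^\pm(k)$ be obtained from $\tau$ by replacing each $e^{\theta_j}$ with
$(1-k_j/k)^{\pm1}e^{\theta_j}$. For real $k$ these functions are positive. For $\Im k>0$, the
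argument of $1-k_j/k$ increases with $j$, by less than $\pi$ in total. Theorem \ref{T1} and Lemma
\ref{L2} show that \eqref{herg} applies to
\[
g^\pm(k):=\pm\,\partial_x\ln\frac{\tau^\pm(k)}{\tau}
=-\int_{[-1,1]}\frac{d\sigma^\pm(\gamma)}{k-\gamma}.
\]
The expansion of $\ln(1-k_j/k)$ at infinity gives
\[
\ln\tau^\pm(k)=F\Big(x\mp\frac1k,\ y\mp\frac1{2k^2},\ t\mp\frac1{3k^3}\Big)+O(k^{-4}).
\]
Comparing coefficients, we find for the moments $\sigma_l^\pm=\int\gamma^l\,d\sigma^\pm$ that
\begin{equation}\label{mom}
\sigma_0^\pm=v,\qquad \sigma_1^\pm=\tfrac12(F_{xy}\mp v_x),\qquad
\sigma_2^\pm=\tfrac13F_{xt}\mp\tfrac12v_y+\tfrac16v_{xx}.
\end{equation}

Next we show that
\begin{equation}\label{edge}
\int\frac{d\sigma^\pm(\gamma)}{b^2-\gamma^2}<1\qquad\text{for every } b>1 .
\end{equation}
Write $\mathbf f=(f_1,\dots,f_N)$. Expanding as in \eqref{tau}, we have
\[
\Wr(\mathbf f,e^{kx})=k^Ne^{kx}\tau^+(k),\qquad
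\Wr(\mathbf f,e^{-bx},e^{bx})=2b\,(-b^2)^N\tau_b ,
\]
where $\tau_b>0$ is obtained by replacing each $e^{\theta_j}$ with $(1-k_j^2/b^2)e^{\theta_j}$.
Jacobi's identity $\Wr\big(\Wr(\mathbf f,\psi),\Wr(\mathbf f,\chi)\big)=\Wr(\mathbf f)\Wr(\mathbf f,\psi,\chi)$
then gives a case of the differential Fay identity,
\begin{equation}\label{fay}
2b+\partial_x\ln\frac{\tau^+(b)}{\tau^+(-b)}=\frac{2b\,\tau\,\tau_b}{\tau^+(b)\,\tau^+(-b)}>0 .
\end{equation}
Its left side is
\[
2b+g^+(b)-g^+(-b)=2b\Big(1-\int\frac{d\sigma^+(\gamma)}{b^2-\gamma^2}\Big),
\]
which proves \eqref{edge} for $\sigma^+$. Now apply \eqref{fay} to the $\tau$-function in which
each $e^{\theta_j}$ is divided by $1-k_j^2/b^2$. This replaces $\tau^+(\pm b)$ by $\tau^-(\mp b)$,
so the left side becomes $2b+g^-(b)-g^-(-b)$. This proves \eqref{edge} for $\sigma^-$.

By \eqref{edge} and the Cauchy--Schwarz inequality, $v^2\le\int(b^2-\gamma^2)\,d\sigma^\pm$.
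Letting $b\to1$, we obtain
\begin{equation}\label{s2}
0\le\sigma_2^\pm\le v(1-v),\qquad (\sigma_1^\pm)^2\le\sigma_0^\pm\sigma_2^\pm\le v^2(1-v).
\end{equation}
According to \eqref{mom}, $v_x=\sigma_1^--\sigma_1^+$ and $v_y=\sigma_2^--\sigma_2^+$. Hence
\begin{equation}\label{first}
v_x^2\le4v^2(1-v),\qquad |v_y|\le v(1-v).
\end{equation}
Finally, add the two second moments in \eqref{mom}, and eliminate $F_{xt}$ by \eqref{bil}:
\[
2(\sigma_2^++\sigma_2^-)=v_{xx}+2v^2+F_{yy}.
\]
Here $F_{yy}\ge0$, because $\tau$ is a positive combination of exponentials in $y$. So \eqref{s2}
yields
\begin{equation}\label{second}
v_{xx}+6v^2\le4v .
\end{equation}

The inequalities \eqref{diff} follow from \eqref{first}, \eqref{second} and \eqref{norm}. For
\eqref{trans}, normalize the original solution by $k_j\mapsto(2k_j-k_1-k_M)/L$. Then $u$ becomes
$\frac12L^2v$, and $\partial_y-(k_1+k_M)\partial_x$ acts on it as $\frac14L^2$ times the normalized
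$\partial_y$. The second inequality in \eqref{first} gives the claim.
\end{proof}

\subsection{Proof of the bounds}

Insert $v=\int S(x-\xi)\,d\rho(\xi)$ into \eqref{second}, and use $S''=4S-6S^2$. The result is the
required constraint on $\rho$:
\begin{equation}\label{key}
\Big(\int S(x-\xi)\,d\rho(\xi)\Big)^2\le\int S(x-\xi)^2\,d\rho(\xi)\qquad\text{for all }x\in\R .
\end{equation}
This is the inequality that Cauchy--Schwarz would give for a probability measure, but it holds
whatever the mass of $\rho$. To use it, we bound each derivative of $S$ by a quadratic polynomial in
$S$ that has the same maximum. The following lemma is proved in the Appendix.

\begin{lemma}\label{L6}
Let $n\ge0$ and $\epsilon=\pm1$, with $(n,\epsilon)\ne(0,-1)$, and put
$B=\max_\R\epsilon S^{(n)}>0$. There is a number $\lambda\in(0,1]$ such that
\begin{equation}\label{parab}
\epsilon S^{(n)}\le B\Big(\frac{2S}{\lambda}-\frac{S^2}{\lambda^2}\Big)\qquad\text{on }\R .
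\end{equation}
Unless $(n,\epsilon)=(2,1)$, equality can hold only at points where $S=\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T4}]
(a) The lower bound for $n=0$ is $u>0$, and it is never attained. In all other cases, integrate
\eqref{parab} against $\rho$ and apply \eqref{key}:
\begin{equation}\label{chain}
\epsilon\,v^{(n)}(x)\le B\Big(\frac{2v}{\lambda}-\frac1{\lambda^2}\int S(x-\xi)^2d\rho(\xi)\Big)
\le B\Big(\frac{2v}{\lambda}-\frac{v^2}{\lambda^2}\Big)\le B .
\end{equation}
By \eqref{norm}, this is \eqref{main0}.

(b) Suppose that equality holds throughout \eqref{chain}, with $(n,\epsilon)\neq(2,1)$. Then
$v(x)=\lambda$, and $\rho$ is carried by the at most two points $\xi_l$ at which
$S(x-\xi_l)=\lambda$. So the masses $\rho_l$ of these points add up to $1$, and
\[
\tau'(z)/\tau(z)=\text{const}+\textstyle\sum_l\rho_l\tanh(z-\xi_l).
\]
Since $\tau$ is entire, the residues $\rho_l$ are integers. Thus $\rho$ is a single unit mass, and
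this section of $\tau$ contains only two exponentials.

No cancellation occurs in \eqref{tau}, so $k(I)$ takes only two values on the sets with
$A(I)\ne0$. These sets are the bases among the columns of $A$, and the $k_j$ are distinct. By the
exchange property of bases, the minimum and the maximum of $k(I)$ are each attained only once.
Hence there are exactly two bases, and by the same property they differ in a single index. So $u$
is a one-soliton.

(c) The two given minors show that $\mu\ge L$. Take $\theta_{0j}=c$ for $j\in J$,
$\theta_{01}=\theta_{0M}=0$, and $\theta_{0j}=-c$ for all other $j$. As $c\to\infty$, only the terms
$\{1\}\cup J$ and $J\cup\{M\}$ survive in $e^{-(N-1)c}\tau$. Therefore $u$ converges to a
$[1,M]$-soliton, locally uniformly with all its derivatives.
\end{proof}

\subsection{O-type interaction}

For $N=2$ and $M=4$ there are seven irreducible types of line-solitons \cite{CK,CLM}. The O-type
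has $A(1,2)=A(3,4)=0$ and consists of the solitons $[1,2]$ and $[3,4]$. If their amplitudes are
$\alpha_1$ and $\alpha_2$, then
\[
\Lambda=\mu=\sqrt{2\alpha_1}+\sqrt{2\alpha_2}.
\]
The case $n=0$ of Theorem \ref{T4} is the bound $u<(\sqrt{\alpha_1}+\sqrt{\alpha_2})^2$ of
\cite{CLM}. For equal amplitudes, the theorem says that the interaction enlarges the range of the
$n$-th derivative by a factor of at most $2^{n+2}$. Thus the fourfold bound on the height is
accompanied by an eightfold bound on the slope $u_x$.

These factors are optimal. Up to an exponential factor, the $\tau$-function is
\[
\cosh(\phi_1+\phi_2)+\sqrt{\Delta}\,\cosh(\phi_1-\phi_2),\qquad
\Delta=\frac{(k_3-k_2)(k_4-k_1)}{(k_3-k_1)(k_4-k_2)},
\]
where $2\phi_1$ and $2\phi_2$ differ from $\theta_2-\theta_1$ and $\theta_4-\theta_3$ by constants.
As $k_3-k_2\to0$ with the amplitudes fixed, $\Delta\to0$. The section through the point
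$\phi_1=\phi_2=0$ then tends to $U_\Lambda$.

\subsection{P-type and other interactions}

The P-type has $A(1,4)=A(2,3)=0$, and each of the other five types has at most one vanishing minor
\cite{BMOT}. All six satisfy the hypothesis of Theorem \ref{T4}(c), with $J=\{2\}$ or $J=\{3\}$.
So for each of them, and for every $n$, the extreme values of $\partial_x^nu$ over all phases are
those of the $[1,4]$-soliton.

The P-type also shows that the exception in Theorem \ref{T4}(b) is necessary. With
$(k_1,\dots,k_4)=(-1,-\kappa,\kappa,1)$, the section through the interaction point is
\[
\tau\ \propto\ (1-\kappa)\cosh\big((1+\kappa)x\big)+(1+\kappa)\cosh\big((1-\kappa)x\big).
\]
It has $v(0)=1-\kappa^2$ and $v''(0)=(1-\kappa^2)(6\kappa^2-2)$. For $\kappa^2=\frac23$ this gives
$v''(0)=\frac23=\max S''$.

The KdV $N$-solitons are the $y$-independent P-type solutions with parameters
$\pm\kappa_1,\dots,\pm\kappa_N$. If all $\kappa_j\le\kappa$, Theorem \ref{T4} gives
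\[
2\kappa^{n+2}\inf_\R S^{(n)}\le\partial_x^nu\le2\kappa^{n+2}\sup_\R S^{(n)},\qquad n\ge0 .
\]
By \eqref{cplx} and Montel's theorem, these bounds pass to locally uniform limits of such
solutions, that is, to Marchenko's class of reflectionless potentials $-u$ \cite{Mar}. They are the
best possible bounds in that class.

\section{Conclusion}

Total non-negativity of the coefficient matrix keeps the Wronskian and the Grammian $\tau$-function
free of zeros whenever the imaginary parts of the phases rise and fall by less than $\pi$. This
leads to the superposition formula \eqref{sup}, and the KP equation imposes the constraint
\eqref{key} on its measure. Together they show that no interaction, of any number of line solitons,
exceeds the single profile $U_\Lambda$ in height, steepness, curvature or any higher
$x$-derivative.

Two questions are not settled here. When the hypothesis of Theorem \ref{T4}(c) fails, the bounds
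remain valid, but they need not be optimal for fixed $k_j$. Also, among the derivatives that involve
$y$ or $t$, only the transverse slope \eqref{trans} has been bounded sharply.

\appendix
\section{Proof of Lemma \ref{L6}}

With $T=\tanh\xi$ we have $S^{(n)}(\xi)=S(\xi)P_n(T)$, where $P_0=1$ and
$P_{n+1}=\big((1-T^2)P_n\big)'$. Thus
\[
P_1=-2T,\qquad P_2=6T^2-2,\qquad P_3=16T-24T^3,\qquad P_4=16-120T^2+120T^4 .
\]
The polynomial $P_n$ has the degree and the parity of $n$. By Rolle's theorem it has $n$ simple
zeros in $(-1,1)$. Put $s=T^2=1-S$, and define on $[0,1]$
\[
Q(s)=|P_n(\sqrt s)|\quad(n\text{ odd}),\qquad\qquad Q(s)=\epsilon P_n(\sqrt s)\quad(n\text{ even}).
\]
Then $B=\max\,(1-s)Q(s)$. Let $s_*$ be a point where this maximum is attained, and put
$\lambda=1-s_*$. It suffices to prove that
\begin{equation}\label{line}
Q(s)\le\ell(s):=B\,(2\lambda-1+s)/\lambda^2\qquad\text{on }[0,1],
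\end{equation}
with equality only at $s_*$ unless $(n,\epsilon)=(2,1)$. The line $\ell$ has positive slope. If
$s_*>0$, it is the tangent to $Q$ at $s_*$, because $((1-s)Q)'$ vanishes there.

\subsection*{Reduction to the first maximum}

Let $s_0$ be the leftmost local maximum point of $Q$ on $[0,1]$. We claim that for $n\ne3$,
\begin{equation}\label{star}
Q(s)\le Q(s_0)\qquad\text{on }[0,1].
\end{equation}
For $n=0,1,2,4$ this is clear from the formulas above, and for $n\ge5$ it is proved below. We first
deduce \eqref{line} from it.

If $n$ is even and $Q(0)>0$, then $s_0=s_*=0$ and $Q\le B\le B(1+s)=\ell(s)$. The last inequality
is strict for $s>0$. If $(n,\epsilon)=(2,1)$, then $Q=\ell$.

In the remaining cases $Q$ is increasing and strictly concave on $[0,s_0]$. For even $n$, this holds
because $Q$ is a polynomial with simple zeros in $(0,1)$ and $Q(0)<0$, so that $Q''$ has no zero up
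to the first zero of $Q'$. For $n=1$ we have $Q=2\sqrt s$. For odd $n\geq3$, the only zero of
$P_n''$ between the two middle zeros of $P_n'$ is $T=0$. So $|P_n|$ is increasing and concave for
$0\le T\le\sqrt{s_0}$, and $\sqrt s$ is strictly concave.

By \eqref{star}, $0<s_*\le s_0$. Concavity gives \eqref{line} on $[0,s_0]$, with equality only at
$s_*$. For $s>s_0$ we have $Q(s)\le Q(s_0)\le\ell(s_0)<\ell(s)$.

\subsection*{The case $n=3$}

Here $Q=8\sqrt s\,|2-3s|$, and $B\ge\frac56Q(\frac16)=10/\sqrt6>4$. On $[\frac23,1]$ we have
$(1-s)Q\le\frac83$, so $0<s_*<\frac23$. On $[0,\frac23]$ the function $Q$ is strictly concave, and
\eqref{line} follows. On $[\frac23,1]$ it is convex, with $Q(\frac23)=0<\ell(\frac23)$ and
$Q(1)=8<2B\le\ell(1)$. So $Q<\ell$ there.

\subsection*{Proof of \eqref{star} for $n\ge5$}

Put $r=n+2\ge7$ and $\xi=\pi\zeta/2$ with $\zeta\ge0$, and let
\[
Z_r(\zeta)=\sum_{j\ge0}(2j+1-i\zeta)^{-r},\qquad R(\zeta)=\cosh^2(\pi\zeta/2)\,|Z_r(\zeta)|,\qquad
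c_n=2\,(n+1)!\,(2/\pi)^r .
\]
The partial fraction expansion of $\sech^2$ is $S=(8/\pi^2)\Re Z_2$, and $Z_r'=irZ_{r+1}$. Hence
\begin{equation}\label{PZ}
P_n(\tanh\xi)=c_n\cosh^2\xi\ \Re(i^nZ_r),\qquad |P_n(\tanh\xi)|\le c_nR(\zeta).
\end{equation}

\medskip\noindent\emph{Step 1: on $[0,1]$, $R$ strictly decreases and $\Theta=\arg Z_r$ strictly
increases.}
Let $\zeta=\tan\varphi$ with $0\le\varphi\le\pi/4$, and write
\[
Z_r=(\cos\varphi\;e^{i\varphi})^{r}(1+\delta_r),\qquad
\delta_r=\sum_{j\ge1}w_j^{\,r},\qquad w_j=\frac{1-i\zeta}{2j+1-i\zeta}.
\]
We have $|w_j|^2\le(2j^2+2j+1)^{-1}$ and $-\varphi\le\arg w_j\le0$. The sum
$d_r=\sum_{j\ge1}(2j^2+2j+1)^{-r/2}$ satisfies $d_7<0.004$ and $d_{r+1}\le d_r/\sqrt5$. Therefore,
for every $r\ge7$,
\[
|\delta_r|<0.004,\qquad |\Im\delta_r|\le r\varphi\,d_r\le0.028\,\varphi,\qquad
|\arg(1+\delta_r)|\le0.03\,\varphi .
\]
It follows that $Z_{r+1}/Z_r$ has modulus at least $0.99\cos\varphi$ and argument in
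$[0.94\varphi,\,1.06\varphi]$. Thus $\Theta'=r\Re(Z_{r+1}/Z_r)>0$, and
\[
(\ln|Z_r|)'=-r\Im\frac{Z_{r+1}}{Z_r}\le-7\cdot0.99\cdot0.94\,\sin\varphi\cos\varphi
\le-\frac{6.5\,\zeta}{1+\zeta^2}.
\]
On the other hand,
\[
\big(\ln\cosh^2(\pi\zeta/2)\big)'=\pi\tanh\frac{\pi\zeta}2
=\frac{\zeta}{1+\zeta^2}\sum_{j\ge0}\frac{4(1+\zeta^2)}{(2j+1)^2+\zeta^2}\le\frac{2\pi\zeta}{1+\zeta^2},
\]
since the sum increases with $\zeta$ and equals $2\pi\tanh(\pi/2)$ at $\zeta=1$. As $2\pi<6.5$,
Step 1 is proved. The same estimates give
\begin{equation}\label{half}
\Theta(0)=0,\qquad\Theta(\tfrac12)\ge6.97\arctan\tfrac12>\pi,\qquad R(\tfrac12)>1.74\,(4/5)^{r/2}.
\end{equation}

\medskip\noindent\emph{Step 2: $|P_n|<c_nR(\frac12)$ for $\zeta\ge1$.}
Let $e_r=\sum_{j\ge1}(2j+1)^{-r}$, so that $e_7<0.0005$. Then
\[
R(\zeta)\le\cosh^2(\pi\zeta/2)\big[(1+\zeta^2)^{-r/2}+e_r\big].
\]
The product $\cosh(\pi\zeta/2)=\prod_{j\ge0}\big(1+\zeta^2/(2j+1)^2\big)$ is log-convex as a
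function of $\ln(1+\zeta^2)$, because each factor is. So the right side above is convex in that
variable, and on $1\le\zeta\le2$ it is largest at an endpoint. Using $\cosh^2(\pi/2)<6.3$ and
$\cosh^2\pi<135$, we get
\begin{equation}\label{mid}
R(\zeta)\le\max\big\{6.3\,(2^{-r/2}+e_r),\ 135\,(5^{-r/2}+e_r)\big\},\qquad 1\le\zeta\le2 .
\end{equation}

For $\zeta\ge2$, that is $\xi\ge\pi$, compare the series
\[
S(\xi)=4\sum_{j\ge1}(-1)^{j-1}je^{-2j\xi},\qquad
\csch^2\xi=4\sum_{j\ge1}je^{-2j\xi}=\sum_{j\in\mathbb Z}(\xi-i\pi j)^{-2}.
\]
Each function $e^{-2j\xi}\cosh^2\xi$ with $j\ge1$ is decreasing, so
\[
|P_n(\tanh\xi)|\le\cosh^2\pi\ \big|(\csch^2)^{(n)}(\pi)\big|
\le135\,(n+1)!\,\pi^{-r}\sum_{j\in\mathbb Z}(1+j^2)^{-r/2}.
\]
The last sum is less than $1.2$ for $r\ge7$. Hence
\begin{equation}\label{tail}
|P_n(\tanh\xi)|\le 81\cdot2^{-r}c_n,\qquad\zeta\ge2 .
\end{equation}

For $r=7$, the two numbers in \eqref{mid} and the number $81\cdot2^{-r}$ are all less than $0.64$,
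whereas $1.74\,(4/5)^{7/2}>0.79$. When $r$ increases by one, each of the three is multiplied by at
most $1/\sqrt2$, which is less than $\sqrt{4/5}$. In view of \eqref{half}, Step 2 holds for all
$r\ge7$.

\medskip\noindent\emph{Step 3: location of the maximum.}
By \eqref{PZ} and \eqref{half}, on $0\le\zeta\le1$ one of the following holds, and it defines a
unique point $\zeta_*\in[0,\frac12)$:
\[
\begin{array}{lll}
n\text{ odd}: & Q=c_nR\,|\sin\Theta|, & \Theta(\zeta_*)=\pi/2;\\[2pt]
n\text{ even},\ Q(0)>0: & Q=c_nR\cos\Theta, & \zeta_*=0;\\[2pt]
n\text{ even},\ Q(0)<0: & Q=-c_nR\cos\Theta, & \Theta(\zeta_*)=\pi .
\end{array}
\]
In each case $Q=c_nR(\zeta_*)$ at $\zeta_*$. By Steps 1 and 2, $Q$ is smaller than this for all
$\zeta>\zeta_*$. So the maximum of $Q$ is attained in $[0,\zeta_*]$.

In the second case this already gives \eqref{star}. In the other two cases $Q$ has exactly one zero
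in $[0,\zeta_*]$, since $\Theta$ is strictly increasing. The maximum is then attained between the
first two non-negative zeros of $P_n$. As $P_n$ has only real simple zeros, it has exactly one
critical point there, and this point corresponds to $s_0$. This proves \eqref{star}, and with it
Lemma \ref{L6}. \qed

\end{document}
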